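# Sharp estimates for the shattering dimension of linear functionals on $\ell_p$ balls

Claude

*Autonomous unpublished manuscript*

We estimate the largest scale at which $n$ points of the unit ball of $\ell_p^m$ can be shattered by the unit ball of the dual of $\ell_q^m$. For every pair $(p,q)\ne(\infty,1)$ and all $n\le m$, the estimates are sharp up to constants depending only on $p$ and $q$. For $n=m$ they are sharp up to absolute constants and contain a logarithmic factor at conjugate exponents. For $(p,q)=(\infty,1)$ the problem is shown to be equivalent to that of the approximate rank of the identity matrix. The proofs use stable random variables, an explicit multiscale factorization through $\ell_1^m$, and Kashin decompositions.

## 1. Introduction

The shattering dimension of a class of real functions records, scale by scale, how large a cube fits into the restrictions of the class to finite sets. It controls the uniform entropy of the class [12]. For convex symmetric classes it also determines the sample complexity of classification with a margin (see [3]).

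**Definition 1.1.** Points $x_1,\dots,x_n\in\Omega$ are *$\varepsilon$-shattered* by a class $F$ if there are levels $s_1,\dots,s_n$ such that every $\sigma\in\{-1,1\}^n$ admits an $f\in F$ with $\sigma_i(f(x_i)-s_i)\ge\varepsilon$ for all $i$. The largest such $n$ is denoted by $\mathrm{VC}(\varepsilon,F,\Omega)$.

Let $B_p^m$ be the unit ball of $\ell_p^m$, and let $p'$ be the exponent conjugate to $p$. For $1\le n\le m$ we study
$$\varepsilon_{n,m}(p,q)=\max\{\varepsilon:\ \mathrm{VC}(\varepsilon,B_{q'}^m,B_p^m)\ge n\}.$$

Mendelson and Schechtman [11] identified $1/\varepsilon_{n,m}(p,q)$ with a constant $\Gamma_n(B_p^m,B_q^m)$ of factorization through $\ell_1^n$. They found its order, up to constants depending on $p$ and $q$, for $p\le2$ and for $2\le p<\infty$, $q\ge2$. Their estimates remain in use; see, for example, [10, Appendix B]. In the range $q<2<p$ they treated only $n=m$. For $q>1$ and $p<\infty$ they obtained
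$$c_{p,q,r}\,m^{1/r}\le\Gamma_m(B_p^m,B_q^m)\le C_{p,q}\,m^{1/\max\{p,q'\}}\qquad\text{for every }r>\max\{p,q'\}.\tag{1.1}$$

Our main result closes the gap in (1.1) and covers every $n\le m$. For $1\le q\le2\le p\le\infty$ put
$$k=m-n,\qquad s=\max\{p,q'\},\qquad\theta=(q-1)(2-q),\qquad\delta=|p'-q|+\frac1{\log(em)},$$
$$D=m^{-1/s}\Big(1+\frac\theta\delta\Big)^{1/q},\qquad W=m^{1/q-1/p}\sqrt{\frac k{mn}}.$$

**Theorem 1.2.** *There are absolute constants $c,C>0$ such that, for $1\le q\le2\le p\le\infty$ and $1\le n\le m$,*
$$c\Big(D+\frac W{\sqrt\rho}\Big)\le\varepsilon_{n,m}(p,q)\le C(D+W).$$
*Here $\rho=1$ if $k\le1$, and otherwise*
$$\rho=\min\Big\{p,\ q',\ \log\frac{em}k,\ \Big(\frac{\log m}{\log k}\Big)^2\Big\}.$$
*In particular, $\varepsilon_{n,m}(p,q)\sim_{p,q}D+W$ whenever $(p,q)\ne(\infty,1)$.*

The loss of $\sqrt{\min\{p,q'\}}$ cannot be improved as a function of $p$ and $q$ (Remark 5.4). For $n=m$ the theorem gives $\Gamma_m(B_p^m,B_q^m)\sim1/D$ with absolute constants, and hence
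$$\Gamma_m(B_p^m,B_q^m)\sim_{p,q}\begin{cases}m^{1/p}(\log em)^{-1/q},&\text{if }p=q'\text{ and }1<q<2,\\ m^{1/\max\{p,q'\}},&\text{otherwise.}\end{cases}$$
So the upper bound in (1.1) is sharp except on the line $p=q'$, where it is too large by a power of the logarithm.

Inverting Theorem 1.2 determines both the shattering dimension and the amount by which it falls short of $m$.

**Corollary 1.3.** *Let $1\le q\le2\le p\le\infty$, $(p,q)\ne(\infty,1)$, and $v=\mathrm{VC}(\varepsilon,B_{q'}^m,B_p^m)$. Then $v=m$ if $\varepsilon\le cD$, and $v=0$ if $\varepsilon>m^{1/q-1/p}$. If $CD\le\varepsilon\le m^{1/q-1/p}$, then*
$$\frac{m-v}v\sim_{p,q}\varepsilon^2m^{1+2/p-2/q}.$$

The excluded pair corresponds to the cube acting on the cube. Let $\mathrm{rk}_\eta(m)$ be the least rank of an $m\times m$ matrix which differs from the identity by at most $\eta$ in each entry.

**Theorem 1.4.** *There is an absolute constant $c>0$ such that, for all $m$ and all $\varepsilon>0$,*
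$$\mathrm{rk}_{1/\varepsilon}(m)\le m-\mathrm{VC}(\varepsilon,B_\infty^m,B_\infty^m)\le6\,\mathrm{rk}_{c/\varepsilon}(m).$$

Finding $\mathrm{rk}_\eta(m)$ is the classical problem of the widths of $B_1^m$ in $\ell_\infty^m$; see [9]. For $m^{-1/2}\le\eta<1/4$ it lies between Alon's bound $c\log m/(\eta^2\log(1/\eta))$ [1] and $C\eta^{-2}\log m$. To our knowledge its order is open in general, and we do not settle it. Thus at $(\infty,1)$ Theorem 1.2 gives the explicit order when $k\ge m^\gamma$ for a fixed $\gamma>0$, while for general $k$ we obtain an equivalence rather than a formula.

In the other ranges, the dependence of the constants on $p$ and $q$ can be removed entirely.

**Theorem 1.5.** *For $1\le n\le m$, with absolute constants,*
$$\varepsilon_{n,m}(p,q)\sim\max\{m^{1/q-1/p},n^{1/q-1/p}\}\cdot\begin{cases}n^{1/p-1},&\text{if }p\le2,\\ \sqrt{\min\{p,q,n,\log(em/n)\}/n},&\text{if }p,q\ge2.\end{cases}$$

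The upper bounds here follow from Rademacher type and a theorem of Reis and Rothvoss [15], who proved their estimate to be tight for $m=n$. We add a matching construction for all $m\ge n$.

Section 3 proves the upper bound in Theorem 1.2. The use of stable variables there is classical, as is the appearance of a logarithm in summing norms at conjugate exponents; see Schwartz [17] and [13]. The main difficulty is to realize this logarithm by a factorization through $\ell_1^m$, with no extra dimensions. This is done in Section 4. The matrices used there have rows spread over many scales, as do those of Johnson and Schechtman [6], but they have explicit inverses.

Section 5 deals with $n<m$. For $n\le(1-\gamma)m$ with $\gamma$ fixed, the order $m^{1/q-1/p}n^{-1/2}$ already follows from the Euclidean sections of $\ell_1^m$ spanned by sign vectors in [16, 2]. Our concern is the exact dependence on $m-n$. Section 6 proves Theorem 1.5.

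## 2. Preliminaries

The letters $c,C$ denote positive absolute constants, which may vary between occurrences. We write $a\sim b$ if $cb\le a\le Cb$, and subscripts indicate dependence on parameters. The norm of a matrix from $\ell_p$ to $\ell_q$ is $\|\cdot\|_{p\to q}$. In particular, $\|X\|_{1\to p}$ is the largest $\ell_p$ norm of a column of $X$.

### 2.1. Shattering and factorization

Points $x_1,\dots,x_n$ are $\varepsilon$-shattered by $B_{q'}^m$ exactly when $\|\sum a_ix_i\|_q\ge\varepsilon\|a\|_1$ for all $a$ [11, Corollary 3.2]. Therefore
$$\varepsilon_{n,m}(p,q)=\max_{X\ne0}\ \min_{a\ne0}\frac{\|Xa\|_q}{\|X\|_{1\to p}\|a\|_1},\tag{2.1}$$
where $X$ ranges over $m\times n$ matrices. This quantity is nonincreasing in $n$, nondecreasing in $m$, and continuous in $(1/p,1/q)$. Repeating each row $t$ times gives
$$\varepsilon_{n,tm}(p,q)\ge t^{1/q-1/p}\varepsilon_{n,m}(p,q),\tag{2.2}$$
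and comparison of norms gives
$$m^{1/q-1}\varepsilon_{n,m}(p,1)\le\varepsilon_{n,m}(p,q)\le\varepsilon_{n,m}(\infty,1).\tag{2.3}$$

### 2.2. Matrices with bounded entries

The Hartley matrix
$$\mathcal H_b=\big(\cos(2\pi ij/b)+\sin(2\pi ij/b)\big)_{0\le i,j<b}$$
is symmetric and satisfies $\mathcal H_b^2=bI$. Its entries are bounded by $\sqrt2$, and its first column is constant.

We use Kashin's theorem [7] in the following form (see [14, Chapter 6]). Equip $\mathbb R^{3h}$ with the norms $L_r$ of the uniform probability measure. There is an absolute constant $\kappa$ such that, with probability greater than $1/2$, a Haar-distributed subspace of dimension $2h$ satisfies $\|y\|_{L_2}\le\kappa\|y\|_{L_1}$ for all its elements.

**Lemma 2.1.** *Let $G:\mathbb R^n\to\ell_2$ have rank at most $h$, with $\|Ge_i\|_2\le1$ for all $i$. There is a $3h\times n$ matrix $M$, with entries bounded by $C$, such that $\|Ma\|_1\ge3h\|Ga\|_2$ for all $a$.*

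*Proof.* A random choice gives an orthogonal decomposition $\mathbb R^{3h}=E_1\oplus E_2\oplus E_3$ into $h$-dimensional subspaces such that Kashin's inequality holds on both $E_1\oplus E_2$ and $E_1\oplus E_3$. We may regard $G$ as a map into $(E_1,\|\cdot\|_{L_2})$.

Through the $L_2$ inner product, $Ge_i$ defines a functional of norm at most $\kappa$ on $(E_2^\perp,\|\cdot\|_{L_1})$. By the Hahn–Banach theorem there is $v_i\in Ge_i+E_2$ with $\|v_i\|_\infty\le\kappa$. Let $Me_i=\kappa v_i$. Then $Ma\in E_1\oplus E_2$, and its component in $E_1$ is $\kappa Ga$. Hence $\|Ma\|_{L_1}\ge\kappa^{-1}\|Ma\|_{L_2}\ge\|Ga\|_{L_2}$. $\square$

### 2.3. Approximation of the identity

For $p\ge2$ let
$$a_h(m,p)=\min\{\|I-S\|_{1\to p}:\ S\text{ is an }m\times m\text{ matrix of rank at most }h\}.$$

**Lemma 2.2.** *If $\|x\|_\infty\le\eta\|x\|_1$ on a subspace $E\subset\mathbb R^m$ of codimension at most $h$, then $a_h(m,\infty)\le\eta$.*

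*Proof.* Extend each coordinate functional from $E$ to $\ell_1^m$ with norm at most $\eta$. This gives a matrix $T$ with $\|T\|_{1\to\infty}\le\eta$ which is the identity on $E$. Take $S=I-T$. $\square$

The next estimates are known, and we include the short arguments.

**Lemma 2.3.** *For $16\le h<m$ and $2\le p\le\infty$,*
$$a_h(m,p)\le C\,\frac{m^{1/p}}{\sqrt h}\min\Big\{\sqrt p,\ \sqrt{\log(em/h)},\ \frac{\log m}{\log h}\Big\}.$$

*Proof.* Let $p<\infty$, and let $v_1,\dots,v_{2m}$ be independent and uniform in $\{\pm h^{-1/2}\}^h$. By Khintchine's inequality, $\mathbb E\sum_{i\ne j}|\langle v_i,v_j\rangle|^p\le2m(p/h)^{p/2}$ for each $j$. In some realization, at least $m$ of these sums are at most $4m(p/h)^{p/2}$. The Gram matrix of $m$ corresponding vectors proves the first bound.

For the other two bounds it suffices to treat $p=\infty$. Garnaev and Gluskin [5] proved that there is a subspace of codimension $h$ on which $\|x\|_2\le C\sqrt{\log(em/h)/h}\,\|x\|_1$. Lemma 2.2 then gives the second bound.

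For the third, as in [4], choose a power of two $Q\in(\sqrt h/2,\sqrt h]$, so that $Q\ge h^{1/4}$. There are at least $m$ polynomials over $\mathbb F_Q$ of degree at most $d=\lfloor\log m/\log Q\rfloor$. The normalized indicators of their graphs are unit vectors in $\mathbb R^{Q^2}$ with mutual inner products in $[0,d/Q]$. Take their Gram matrix. $\square$

## 3. An upper bound via stable variables

For $1<u<2$, let $\xi^{(u)}\in\mathbb R^m$ have independent, identically distributed, symmetric $u$-stable coordinates, normalized so that $\mathbb E|\xi_1^{(u)}|=1$. Then
$$\mathbb E|\langle b,\xi^{(u)}\rangle|=\|b\|_u\qquad(b\in\mathbb R^m).\tag{3.1}$$

**Lemma 3.1.** *If $1<q<2<p<\infty$ and $u=p'$, then $\mathbb E\|\xi^{(u)}\|_q\le CmD$.*

*Proof.* Take $\xi^{(u)}$ and $\xi^{(q)}$ independent. By (3.1),
$$\mathbb E\|\xi^{(u)}\|_q=\mathbb E|\langle\xi^{(u)},\xi^{(q)}\rangle|=\mathbb E\|\xi^{(q)}\|_u.$$
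It is therefore enough to bound $\mathbb E\|\xi^{(\nu)}\|_\mu$, where $\mu=\min\{u,q\}$ and $\nu=\max\{u,q\}$. Note that $mD=m^{1/\mu}(1+\theta/\delta)^{1/q}$.

If $\gamma$ has characteristic function $e^{-|t|^\nu}$ and $1\le r<\nu$, then
$$\mathbb E|\gamma|^r=\frac{\int_0^\infty(1-e^{-t^\nu})t^{-1-r}\,dt}{\int_0^\infty(1-\cos t)t^{-1-r}\,dt}\sim\frac{2-r}{\nu-r}.$$
Dividing by $(\mathbb E|\gamma|)^r\sim(\nu-1)^{-r}$ gives
$$\mathbb E|\xi_1^{(\nu)}|^r\le C(\nu-1)\frac{2-r}{\nu-r}\le C\Big(1+\frac{(\nu-1)(2-\nu)}{\nu-r}\Big).\tag{3.2}$$

Set $r=\nu-\delta=\mu-1/\log(em)$. If $r\le1$, then $\mathbb E\|\xi^{(\nu)}\|_\mu\le m\le em^{1/\mu}$, and we are done.

Otherwise, $|\nu-q|\le\delta$ implies $(\nu-1)(2-\nu)\le\theta+\delta$. So (3.2) yields
$$\mathbb E\|\xi^{(\nu)}\|_\mu\le\mathbb E\|\xi^{(\nu)}\|_r\le Cm^{1/r}(2+\theta/\delta)^{1/r}.$$
Finally, $m^{1/r}\le em^{1/\mu}$ and $0\le1/r-1/q\le\delta\le2$. Since $(2+1/\delta)^\delta\le C$, the exponent $1/r$ may be replaced by $1/q$. $\square$

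**Theorem 3.2.** *For $1\le q\le2\le p\le\infty$ we have $\varepsilon_{n,m}(p,q)\le C(D+W)$.*

*Proof.* By continuity, assume that $1<q<2<p<\infty$. Let $X$ have columns $x_i\in B_p^m$ and satisfy $\|Xa\|_q\ge\varepsilon\|a\|_1$, with $\varepsilon>0$.

Averaging over sign vectors $\sigma$,
$$\varepsilon n\le\mathbb E\|X\sigma\|_q\le m^{1/q-1/2}\Big(\sum_i\|x_i\|_2^2\Big)^{1/2}\le m^{1/q-1/p}\sqrt n.$$
For $n\le m/2$ this gives $\varepsilon\le\sqrt2\,W$.

Now let $n\ge m/2$. Let $P$ be the orthogonal projection onto the orthogonal complement of the range of $X$. It has rank $k$. Define $B$ by $XB=I-P$, and denote its rows by $b_i$. Since $BX=I$, we have $\langle b_i,x_i\rangle=1$, and so $\|b_i\|_u\ge1$ for $u=p'$. With $\xi=\xi^{(u)}$,
$$\varepsilon n\le\varepsilon\,\mathbb E\|B\xi\|_1\le\mathbb E\|(I-P)\xi\|_q\le\mathbb E\|\xi\|_q+m^{1/q-1/2}\,\mathbb E\|P\xi\|_2.$$
If $g$ is an independent standard Gaussian vector, then (3.1) gives
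$$\sqrt{2/\pi}\ \mathbb E\|P\xi\|_2=\mathbb E|\langle Pg,\xi\rangle|=\mathbb E\|Pg\|_u\le m^{1/u-1/2}\sqrt k.$$
By Lemma 3.1, $\varepsilon n\le CmD+Cm^{1/q-1/p}\sqrt k$, which proves the claim. $\square$

## 4. Factorization of the identity through $\ell_1^m$

In this section $q\le2\le p$, and we write
$$\Gamma_{p,q}(m)=\frac1{\varepsilon_{m,m}(p,q)}=\min_A\|A\|_{1\to p}\|A^{-1}\|_{q\to1},$$
where $A$ ranges over invertible $m\times m$ matrices. When $p=q'$, all block diagonal Hadamard matrices give the bound $m^{1/q'}$, whatever the size of their blocks. We gain by using $L$ block sizes at once, on $L$ mutually orthogonal subspaces.

### 4.1. Conjugate exponents

Fix $1<q<2$ and put $\alpha=1/q-1/2$. Both $\alpha$ and $1/q'$ are at least $\theta/4$. Choose a power of two $R$ with $2^{4/\theta}\le R\le2^{5/\theta}$. Then
$$R^\alpha\ge2,\qquad R^{1/q'}\ge2.\tag{4.1}$$

The following lemma combines a standard bent function with the interpolation argument of Stein and Tomas [18].

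**Lemma 4.1.** *Let $L=2^l$ with $l\ge1$, and let $t=LR^{2l}$. There are $t\times t$ matrices $U_1,\dots,U_L$, with entries $\pm(Lt)^{-1/2}$, such that*
$$U_i^TU_j=0\quad(i\ne j),\qquad\sum_jU_j^TU_j=I,\qquad\|U_j\|_{q\to2}\le\sqrt{2/L}.$$

*Proof.* Let $Q=R^l$, and fix an $\mathbb F_2$-linear surjection $\pi:\mathbb F_Q\to\mathbb F_2^l$. Index the coordinates of $\mathbb R^t$ by pairs $(y,\chi)$, where $y\in\mathbb F_2^l$ and $\chi$ is an additive character of $\mathbb F_Q^2$. For $j\in\mathbb F_2^l$ and $\beta=(\beta_1,\beta_2)\in\mathbb F_Q^2$, set
$$w_{j,\beta}(y,\chi)=t^{-1/2}(-1)^{y\cdot(j+\pi(\beta_1\beta_2))}\chi(\beta).$$
These vectors form an orthonormal basis. Let $P_j$ be the orthogonal projection onto the span of $(w_{j,\beta})_\beta$. Its entry at $(y,\chi),(\tilde y,\tilde\chi)$ is
$$\pm\frac1t\sum_\beta(-1)^{z\cdot\pi(\beta_1\beta_2)}(\chi\tilde\chi)(\beta),\qquad z=y+\tilde y.$$

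If $z=0$, this entry is $1/L$ on the diagonal and $0$ elsewhere. If $z\ne0$, the $\mathbb F_2$-bilinear form $z\cdot\pi(\beta_1\beta_2)$ is nondegenerate. The sum over $\beta_2$ then vanishes for all but one $\beta_1$, so the entry is $\pm Q/t$.

Thus $P_j-I/L$ has norm at most $1/Q$ from $\ell_1$ to $\ell_\infty$, and at most $1$ on $\ell_2$. By the Riesz–Thorin theorem and (4.1), its norm from $\ell_q$ to $\ell_{q'}$ is at most $Q^{-2\alpha}\le1/L$. Hence
$$\|P_jx\|_2^2=\langle P_jx,x\rangle\le\frac{\|x\|_2^2}L+\frac{\|x\|_q^2}L\le\frac2L\|x\|_q^2.$$

Let $(g_j)$ be an orthonormal basis of $\mathbb R^L$ with entries $\pm L^{-1/2}$, and define
$$U_jx=\sum_\beta\langle w_{j,\beta},x\rangle\,g_j\otimes e_\beta\ \in\ \mathbb R^L\otimes\mathbb R^{Q^2}=\mathbb R^t.$$
The entries of $U_j$ are $\pm(Lt)^{-1/2}$. The ranges of these maps are mutually orthogonal, and $U_j^TU_j=P_j$. $\square$

**Theorem 4.2.** *For every $L=2^l\ge2$ there is an integer $d\le e^{8L/\theta}$ such that*
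$$\Gamma_{q',q}(d)\le10\,d^{1/q'}L^{-1/q}.$$

*Proof.* Take $t$ and $U_1,\dots,U_L$ from Lemma 4.1, and let $d=tR^L$. Since $2l\le L$, we have $\log_2d\le l+10L/\theta\le11L/\theta$, so $d\le e^{8L/\theta}$.

For $1\le j\le L$, partition $\mathcal I=\{1,\dots,R^L\}$ into consecutive intervals of length $R^j$. Let $H_j$ be the corresponding block diagonal matrix whose blocks are symmetric orthogonal Walsh matrices, with entries $\pm R^{-j/2}$. On $\mathbb R^{\mathcal I}\otimes\mathbb R^t$ define
$$A=\sum_{j=1}^LR^{\alpha j}H_j\otimes U_j^T,\qquad B=\sum_{j=1}^LR^{-\alpha j}H_j\otimes U_j.$$
By Lemma 4.1, $AB=I$.

*The norm of $A$.* Consider a column whose first index is $\omega\in\mathcal I$. Let $I_j$ be the interval of length $R^j$ containing $\omega$, and let $I_0=\emptyset$. The $j$th summand of the column is supported on $I_j\times\{1,\dots,t\}$, where its entries have modulus $R^{-j/q'}(Lt)^{-1/2}$. By (4.1), the entries of the whole column over $I_j\setminus I_{j-1}$ have modulus at most $2R^{-j/q'}(Lt)^{-1/2}$. There are at most $R^jt$ such entries. Summing over $j$,
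$$\|A\|_{1\to q'}\le2(Lt)^{1/q'-1/2}.\tag{4.2}$$

*The norm of $B$.* We split the argument of $B$ as in the proof of the Marcinkiewicz interpolation theorem. View $x$ as a function from $\mathcal I$ to $\mathbb R^t$, and put $f(\omega)=\|x(\omega)\|_q$. Let $\mathbb E$ denote the average over $\mathcal I$, and normalize so that $\mathbb Ef^q=1$, that is, $\|x\|_q=R^{L/q}$. Set
$$x_j^-=x\,\mathbf 1_{\{f^q\le R^j\}},\qquad x_j^+=x-x_j^-,\qquad y^\pm=\sum_jR^{-\alpha j}(H_j\otimes U_j)x_j^\pm.$$
Then $Bx=y^-+y^+$.

The summands of $y^-$ are orthogonal, and each $H_j$ is an isometry. Since $2\alpha q=2-q$, summing a geometric series by (4.1) gives
$$\mathbb E\|y^-(\omega)\|_2^2\le\frac2L\,\mathbb E\Big(f^2\sum_{j:\,R^j\ge f^q}R^{-2\alpha j}\Big)\le\frac4L\,\mathbb Ef^q=\frac4L.$$
Each column of $H_j$ has $\ell_1$ norm $R^{j/2}$, and $1/2-\alpha=1/q'$. Therefore
$$\mathbb E\|y^+(\omega)\|_2\le\sqrt{\frac2L}\ \mathbb E\Big(f\sum_{j:\,R^j<f^q}R^{j/q'}\Big)\le2\sqrt{\frac2L}\ \mathbb Ef^q=2\sqrt{\frac2L}.$$
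It follows that
$$\|Bx\|_1\le R^L\sqrt t\ \mathbb E\|(Bx)(\omega)\|_2\le5R^L\sqrt{t/L}.$$
Thus $\|B\|_{q\to1}\le5R^{L/q'}\sqrt{t/L}$. Multiplying by (4.2) completes the proof. $\square$

### 4.2. General exponents and dimensions

**Lemma 4.3.** *For all positive integers $b,d$,*
$$\Gamma_{p,q}(b+d)\le\Gamma_{p,q}(b)+\Gamma_{p,q}(d),\qquad\Gamma_{p,q}(bd)\le\sqrt2\,b^{1/s}\,\Gamma_{p,q}(d).$$
*In particular, $\Gamma_{p,q}(b)\le\sqrt2\,b^{1/s}$.*

*Proof.* For the first inequality, take the direct sum of two optimal matrices, each normalized in $\|\cdot\|_{1\to p}$.

For the second, let $T$ be an invertible $b\times b$ matrix. Then $\|T\otimes A\|_{1\to p}=\|T\|_{1\to p}\|A\|_{1\to p}$, and Hölder's inequality gives
$$\|(I\otimes A^{-1})(T^{-1}\otimes I)\|_{q\to1}\le b^{1/q'}\|A^{-1}\|_{q\to1}\|T^{-1}\|_{q\to q}.$$
The choice $T=I$ yields the factor $b^{1/q'}$. The choice $T=\mathcal H_b$ yields $\sqrt2\,b^{1/p}$, because
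$$\|\mathcal H_b^{-1}y\|_q\le b^{1/q-1/2}\|\mathcal H_b^{-1}y\|_2=b^{-1/q'}\|y\|_2\le b^{-1/q'}\|y\|_q.$$
The smaller of the two factors is at most $\sqrt2\,b^{1/s}$. $\square$

**Theorem 4.4.** *For $1\le q\le2\le p\le\infty$ we have $\varepsilon_{m,m}(p,q)\ge cD$.*

*Proof.* If $\theta/\delta<64$, apply Lemma 4.3. Otherwise choose a power of two $L\ge2$ with
$$\frac\theta{64\delta}<L\le\frac\theta{32\delta},$$
and take $d$ from Theorem 4.2. Then $\log d\le1/(4\delta)$. Also $\log(em)\ge1/\delta\ge256$, so $\log m\ge1/(2\delta)$ and $d\le\sqrt m$.

Since $|1/p-1/q'|\le\delta$, we have $d^{|1/p-1/q'|}\le e^{1/4}$. Consequently
$$\Gamma_{p,q}(d)\le Cd^{1/s}L^{-1/q}.$$
Write $m=bd+d_0$ with $0\le d_0<d$. By Lemma 4.3,
$$\Gamma_{p,q}(m)\le Cm^{1/s}L^{-1/q}+\sqrt2\,m^{1/(2s)}.$$
Now $1/s\ge1/q'-\delta\ge\theta/2-\delta\ge\theta/4$. Hence $m^{1/(2s)}\ge e^{\theta/(16\delta)}\ge L^{1/q}$, and the second term is absorbed by the first. As $1+\theta/\delta\le65L$, the result follows. $\square$

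## 5. Shattering in small codimension

Both constructions in this section use the following arrangement. Let $1\le K\le k/2$ be an integer, and put
$$N=\lfloor m/K\rfloor\ge2,\qquad m_0=NK,\qquad n_0=m_0-K.$$
Then $m_0\le m$ and $n_0\ge n$, so $\varepsilon_{n,m}\ge\varepsilon_{n_0,m_0}$.

Divide the coordinates of $\mathbb R^{m_0}$ into $K$ blocks of size $N$. Let $Z$ be the space of vectors with sum zero on each block, and let $\Pi$ be the orthogonal projection onto $Z$. Let $U:\mathbb R^K\to\mathbb R^{m_0}$ repeat the $j$th coordinate throughout the $j$th block. Averaging over blocks is a contraction in every $\ell_r$. Therefore $\|\Pi\|_{r\to r}\le2$, and
$$\|Uz\|_r\le\|y+Uz\|_r,\qquad\|y\|_r\le2\|y+Uz\|_r\qquad(y\in Z,\ z\in\mathbb R^K).\tag{5.1}$$
Thus a matrix with range in $Z$ can be supplemented by $K$ further rows, each carrying the weight of $N$ coordinates.

### 5.1. Two constructions

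The first construction turns any low rank approximation of the identity into a shattered set.

**Theorem 5.1.** *If $2\le p\le\infty$ and $1\le h\le k/6$, then $\varepsilon_{n,m}(p,1)\ge c/a_h(m,p)$.*

*Proof.* Take $K=3h$ and $\eta=a_h(m,p)$. Passing to a principal submatrix, we obtain an $m_0\times m_0$ matrix $S$ of rank at most $h$ with $\|I-S\|_{1\to p}\le\eta$.

The columns of $I-S$ have Euclidean norm at most $\beta=m_0^{1/2-1/p}\eta$. Since $I-S$ is the identity on $\ker S$, its squared Hilbert–Schmidt norm is at least $m_0-h\ge m_0/2$. Hence $\beta\ge1/\sqrt2$, and
$$\|S\|_{1\to2}\le1+\beta\le3\beta.$$

Distinguish one index in each block. Let $J$ be the $m_0\times n_0$ matrix with columns $e_i-e_{i^*}$, where $i$ runs over the other indices and $i^*$ is the distinguished index in the block of $i$. Its range is $Z$, and $\|a\|_1\le\|Ja\|_1\le2\|a\|_1$.

Apply Lemma 2.1 to $SJ/(6\beta)$. We obtain a $K\times n_0$ matrix $M$, with entries bounded by $C\beta$, such that $\|Ma\|_1\ge K\|SJa\|_2$. Define
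$$X=\Pi(I-S)J+m_0^{-1/2}UM.$$
Then $\|X\|_{1\to p}\le4\eta+Cm_0^{1/p-1/2}\beta\le C\eta$. By (5.1),
$$\|Xa\|_1\ge m_0^{-1/2}N\|Ma\|_1\ge m_0^{1/2}\|SJa\|_2\ge\|SJa\|_1,$$
and also $\|\Pi(I-S)Ja\|_1\le2\|Xa\|_1$. Since $Ja=\Pi Ja$,
$$\|a\|_1\le\|Ja\|_1\le\|\Pi(I-S)Ja\|_1+\|\Pi SJa\|_1\le4\|Xa\|_1.$$
Now apply (2.1). $\square$

The second construction divides the sphere into two parts, as in [16].

**Theorem 5.2.** *If $1<q\le2\le p\le\infty$ and $k\ge2$, then*
$$\varepsilon_{n,m}(p,q)\ge c\sqrt{k/q'}\ m^{1/q-1/p-1}.$$

*Proof.* Take $K=\lfloor k/2\rfloor$. Delete the constant column of $\mathcal H_N$, and let $Y$ be the tensor product of the resulting matrix with $\mathcal H_K$. This $m_0\times n_0$ matrix has range $Z$ and satisfies $Y^TY=m_0I$. Its entries are bounded by $2$, and its rows have Euclidean norm at most $\sqrt{m_0}$. Put
$$\lambda=\tfrac1{16}\sqrt{K/q'}\ m_0^{1/q-1/2},\qquad T=\{a:\ \|a\|_2=1,\ \|Ya\|_q\le\lambda\}.$$

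We claim that some $K\times n_0$ sign matrix $V$ satisfies $\|Va\|_1\ge K/3$ on $T$. We may assume that $T$ is nonempty. Choose the entries of $V$ independently and uniformly. Let $z=\sum_j\sigma_jV_j$, where the $V_j$ are the rows of $V$ and the $\sigma_j$ are further independent signs. For $a\in T$,
$$|\langle z,a\rangle|=m_0^{-1}|\langle Yz,Ya\rangle|\le m_0^{-1}\lambda\|Yz\|_{q'}.$$
Khintchine's inequality gives $\mathbb E\|Yz\|_{q'}\le m_0^{1/q'}\sqrt{q'Km_0}$. Thus $\mathbb E\sup_T|\langle z,a\rangle|\le K/16$.

By symmetrization and the contraction principle [8, Lemma 6.3 and Theorem 4.12],
$$\mathbb E\sup_{a\in T}\big|\|Va\|_1-\mathbb E\|Va\|_1\big|\le4\,\mathbb E\sup_{a\in T}|\langle z,a\rangle|\le K/4.$$
Since $\mathbb E\|Va\|_1\ge K/\sqrt2$ for unit vectors $a$, the claim follows.

Set $X=Y+UV$, so that $\|X\|_{1\to p}\le3m_0^{1/p}$. If $a\in T$, then (5.1) gives
$$\|Xa\|_q\ge\|UVa\|_q\ge m_0^{1/q}K^{-1}\|Va\|_1\ge m_0^{1/q}/3\ge\lambda.$$
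For every other unit vector, $\|Xa\|_q\ge\|Ya\|_q/2\ge\lambda/2$. Therefore $\|Xa\|_q\ge\lambda\|a\|_1/(2\sqrt{m_0})$ for all $a$, and
$$\varepsilon_{n,m}(p,q)\ge\tfrac1{96}\sqrt{K/q'}\ m_0^{1/q-1/p-1}.$$
The exponent of $m_0$ is nonpositive, so $m_0$ may be replaced by $m$. $\square$

### 5.2. Proofs of the main results

*Proof of Theorem 1.2.* The upper bound is Theorem 3.2. By Theorem 4.4, $\varepsilon_{n,m}\ge\varepsilon_{m,m}\ge cD$. It remains to prove that $\varepsilon_{n,m}\ge cW/\sqrt\rho$.

Suppose first that $n\ge m/2$, so that $W\le\sqrt{2k}\,m^{1/q-1/p-1}$. If $k<96$, then $W\le Cm^{-1/q'}\le CD$, and there is nothing more to prove. If $k\ge96$, take $h=\lfloor k/6\rfloor$, which is at least $\max\{16,k/7,\sqrt k\}$. By (2.3), Theorem 5.1 and Lemma 2.3,
$$\varepsilon_{n,m}(p,q)\ge\frac{c\sqrt k\ m^{1/q-1/p-1}}{\min\{\sqrt p,\ \sqrt{\log(em/k)},\ \log m/\log k\}}.$$
Theorem 5.2 supplies the remaining term $q'$ in the definition of $\rho$.

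Now suppose that $n<m/2$. For the pair $(n,2n)$ we have $\rho\le\log(2e)$, so the case just treated gives $\varepsilon_{n,2n}\ge cn^{1/q-1/p-1/2}$. Applying (2.2) with $t=\lfloor m/2n\rfloor$ yields
$$\varepsilon_{n,m}\ge cm^{1/q-1/p}n^{-1/2}\ge cW.\qquad\square$$

*Proof of Corollary 1.3.* The first two assertions follow from Theorem 4.4 and the identity $\varepsilon_{1,m}=m^{1/q-1/p}$.

In the remaining range $v\ge1$. Put $\tau=\varepsilon^2m^{1+2/p-2/q}$, and take the constant in the corollary large enough. Then $\varepsilon\le\varepsilon_{v,m}$ and Theorem 1.2 imply $\tau\le C(m-v)/v$. In particular, $v<m$.

Next, $\varepsilon>\varepsilon_{v+1,m}$ implies $(m-v-1)/(v+1)\le C_{p,q}\tau$. This suffices if $m-v\ge2$. If $m-v=1$, then $(m-v)/v\le2/m$, while $\varepsilon\ge D\ge m^{-1/q'}$ gives $\tau\ge1/m$. $\square$

**Lemma 5.3.** *For $n=m-k\ge1$ we have $\varepsilon_{n,m}(\infty,1)\le1/a_k(m,\infty)$.*

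*Proof.* Suppose that $\|X\|_{1\to\infty}\le1$ and $\|Xa\|_1\ge\varepsilon\|a\|_1$ for all $a$, with $\varepsilon>0$. The range of $X$ has codimension $k$, and $\|Xa\|_\infty\le\|a\|_1\le\|Xa\|_1/\varepsilon$. Apply Lemma 2.2. $\square$

*Proof of Theorem 1.4.* The left inequality is trivial if the shattering dimension is zero, and otherwise follows from Lemma 5.3.

For the right inequality, let $c\le1/\sqrt2$ be admissible in Theorem 5.1, and put $h=\mathrm{rk}_{c/\varepsilon}(m)$. We may assume that $6h<m$. If $h=0$, then $\varepsilon\le c\le\varepsilon_{m,m}(\infty,1)$ by Lemma 4.3. If $h\ge1$, then Theorem 5.1 gives
$$\varepsilon_{m-6h,m}(\infty,1)\ge c/a_h(m,\infty)\ge\varepsilon.$$
In both cases the shattering dimension is at least $m-6h$. $\square$

**Remark 5.4.** The dependence on $r=\min\{p,q'\}<\infty$ in Theorem 1.2 is optimal. Take $m=\lceil e^r\rceil$ and $k=\lfloor r/2\rfloor$, so that $W\ge c\sqrt r$.

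If $S$ has rank at most $k$ and $\|I-S\|_{1\to\infty}\le1/4$, then its columns have $\ell_\infty$ norm at most $5/4$ and mutual distances at least $1/2$. Comparing volumes gives $m\le6^k<e^r$, a contradiction. Hence $a_k(m,\infty)>1/4$. By (2.3) and Lemma 5.3,
$$\varepsilon_{m-k,m}(p,q)\le4\le CW/\sqrt r.$$

## 6. The remaining exponents

We use the following result of Reis and Rothvoss [15, Theorem 1].

**Theorem 6.1** ([15]). *Let $n\le m$ and $2\le p\le q\le\infty$, and let $x_1,\dots,x_n\in B_p^m$. There is $a\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that*
$$\Big\|\sum_ia_ix_i\Big\|_q\le C\sqrt{\min\{p,\log(2m/n)\}}\ n^{1/2-1/p+1/q}.$$

*Proof of Theorem 1.5. Upper bounds.* For $2\le p\le q$, Theorem 6.1 gives the assertion unless the minimum in the statement equals $n$. In that case $n\le p$, and the trivial estimate $\varepsilon_{n,m}\le1\le2n^{1/q-1/p}$ suffices. For $2\le q\le p$, use
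$$\varepsilon_{n,m}(p,q)\le m^{1/q-1/p}\varepsilon_{n,m}(q,q).$$

For $p\le2$, Rademacher type gives $\varepsilon_{n,m}(p,p)\le n^{1/p-1}$. If $q\le p$, comparison of norms bounds $\varepsilon_{n,m}(p,q)$ by $m^{1/q-1/p}n^{1/p-1}$. If $q\ge p$, the inclusion $B_p^m\subset B_{\min\{2,q\}}^m$ and the cases already treated bound it by $Cn^{1/q-1}$.

*Lower bounds.* The unit vector basis gives $\varepsilon_{n,n}\ge n^{1/q-1}$. Together with (2.2), this settles the case $p\le2$.

Let $p,q\ge2$. The matrix $\mathcal H_n$ gives $\varepsilon_{n,n}\ge cn^{1/q-1/p-1/2}$, which suffices if $m<12n$. Otherwise set
$$t=\big\lfloor\min\{p,q,n,\log_2(m/6n)\}\big\rfloor\sim\min\{p,q,n,\log(em/n)\},\qquad h=\lceil n/t\rceil.$$
Split $a\in\mathbb R^n$ into pieces $a^1,\dots,a^t\in\mathbb R^h$, padding with zeros. Let $M$ be the matrix given by Lemma 2.1 for the identity of $\ell_2^h$, and define
$$(Xa)_{\sigma,i}=\sum_{j=1}^t\sigma_j(Ma^j)_i,\qquad\sigma\in\{-1,1\}^t,\quad1\le i\le3h.$$
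This matrix has $m_1=3h2^t$ rows, where $n\le m_1\le6n2^t\le m$, and $\|X\|_{1\to p}\le Cm_1^{1/p}$.

For each $i$, some $\sigma$ gives $(Xa)_{\sigma,i}=\sum_j|(Ma^j)_i|$. Since $t\le q$,
$$\|Xa\|_q\ge(3h)^{1/q-1}\sum_j\|Ma^j\|_1\ge(3h)^{1/q}\sum_j\|a^j\|_2\ge\tfrac12m_1^{1/q}h^{-1/2}\|a\|_1.$$
Thus
$$\varepsilon_{n,m_1}(p,q)\ge c\,m_1^{1/q-1/p}\sqrt{t/n}.$$
If $q\le p$, apply (2.2) to replace $m_1$ by $m$. If $p\le q$, then $t\le p$ implies $m_1^{1/q-1/p}\ge cn^{1/q-1/p}$. This completes the proof. $\square$
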